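# A short proof of the dimension formula for double points of operator stable Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luks and Xiao determined the Hausdorff dimension of the set of double points of a symmetric operator stable Lévy process. We prove their theorem directly from the scaling relation, with one volume comparison, one covering and one second moment estimate. The proof also shows that double points exist if and only if the trace of the exponent is less than 2. This corrects a critical case in the literature.

## 1. Introduction

Let $X$ be a symmetric operator stable Lévy process in $\mathbb R^d$, $d\ge2$, with càdlàg paths and exponent $B$. Thus the law of $X(1)$ is symmetric and is not carried by a hyperplane, and $X(t)$ has the law of $t^BX(1)$ for all $t>0$.

Let $a_1\le\dots\le a_d$ be the real parts of the eigenvalues of $B$, with multiplicity. It is standard that $a_1\ge 1/2$ [MS, Theorem 7.2.1]. Put
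$$\alpha_j=1/a_j,\qquad H=\operatorname{tr}B=a_1+\dots+a_d .$$
Let $M_2$ be the set of points that $X$ visits at two distinct times, and write $\dim$ for Hausdorff dimension.

**Theorem.**

1. *If $H\ge2$, then $M_2=\emptyset$ almost surely.*
2. *If $H<2$, then almost surely*
$$\dim M_2=D:=\min\{\alpha_1(2-H),\ 1+\alpha_2(2-H-a_1)\}.$$

This contains the main theorem of Luks and Xiao [LX1, Theorem 2], as follows.

- For $d=2$ and $H<2$, the formula reads
$$D=\min\Big\{\alpha_1\Big(2-\frac1{\alpha_1}-\frac1{\alpha_2}\Big),\ 2\alpha_2-\frac{2\alpha_2}{\alpha_1}\Big\}.$$
- For $d=3$ and $H<2$, we have $2-H\le 1/2\le a_1$ and $\alpha_1\ge\alpha_2$. Hence
$$D=\alpha_1\Big(2-\frac1{\alpha_1}-\frac1{\alpha_2}-\frac1{\alpha_3}\Big)\le1 .$$
- These two expressions are negative when $H>2$ and zero when $H=2$. In both cases $M_2$ is empty by part 1.
- For $d\ge4$, we have $H\ge d/2\ge2$, so $M_2$ is empty.

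### Previous results

The isotropic stable case goes back to Taylor [T]. Hendricks [He] treated independent stable components in the plane. Shieh [S] treated diagonal $B$ with all $\alpha_j\in(1,2)$ by probabilistic methods.

The general theorem is due to Luks and Xiao [LX1]. Their proof has three stages:

1. The potential theory of additive Lévy processes [KX], with arguments from [LRS], reduces the problem to the convergence of a $2d$-fold Fourier integral.
2. Asymptotic bounds for the Lévy exponent [MX] make the integrand explicit.
3. The integral is estimated region by region, separately for $d=2$ and $d=3$. This takes up most of the paper.

Kern, Meerschaert and Xiao extended the exponent bounds, and with them the formula, to semistable processes [KMX, Corollary 3.8]. Luks and Xiao [LX2] treated higher multiplicities by an induction that starts from the integral estimates of [LX1]. I know of no other proof for general $B$.

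### What is new

The proof below dispenses with all three stages. Besides $a_1\ge1/2$, it uses only the strong Markov property, Wald's identity, Fourier inversion, and basic linear algebra and measure theory. It treats $d=2$ and $d=3$ together and does not distinguish Jordan types. The long integral estimates are replaced by the geometric mean of two immediate bounds, in (7) below.

Part 1 also settles the critical case $H=2$ for every $B$. For a $3\times3$ Jordan block, the answer is the opposite of the one stated in [LX1, LX2]; see Section 6.

The individual tools have known sources. Section 3 adapts Lévy's proof that planar Brownian motion has zero area, an idea that Khoshnevisan [K] applied to Brownian intersections. Lemma 2 is a covering lemma in the style of Pruitt and Taylor [PT]. The singular value function is Falconer's [F]; see [KS] for its use on ranges and graphs of self-affine random fields. Section 5 is a form of Frostman's energy method.

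## 2. Preliminaries

Write $U$ for the closed unit ball and $\operatorname{vol}$ for Lebesgue measure. Constants $C$ depend only on the law of $X$, on $B$ and on the exponents that have been fixed.

For $s>0$, the Hausdorff content $\mathcal H^s_\infty(F)$ is the infimum of $\sum_i(\operatorname{diam}O_i)^s$ over countable open covers $(O_i)$ of $F$. It is subadditive. If it is zero then $\dim F\le s$, and if it is positive then $\dim F\ge s$.

Let $X[a,b]$ be the *closure* of $\{X(t):a\le t\le b\}$. This set is compact. Taking the closure adds only countably many points, namely left limits at jump times. For rational $a,b$, it is also the closure of the values at rational times in $[a,b]$, so its law is determined by the finite-dimensional distributions.

### Scaling

For $c>0$, the processes $X(c\,\cdot)$ and $c^BX(\cdot)$ have the same law, and $\det c^B=c^H$.

Let $\sigma_1(t)\ge\dots\ge\sigma_d(t)$ be the singular values of $t^B$, that is, the semi-axes of the ellipsoid $t^BU$. By the Jordan form, as $t\downarrow0$,
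$$\sigma_1(t)=\|t^B\|=t^{a_1+o(1)},\qquad \sigma_d(t)=\|t^{-B}\|^{-1}=t^{a_d+o(1)} .$$
Since $\prod_j\sigma_j(t)=t^H$, it follows that $\sigma_2(t)=t^{a_2+o(1)}$ when $d\le3$. Define
$$\Phi_s(t)=\begin{cases}\sigma_1(t)^s,&0<s\le1,\\ \sigma_1(t)\sigma_2(t)^{s-1},&1\le s\le2,\end{cases}
\qquad \varphi(s)=\max\{a_1s,\ a_1+a_2(s-1)\}.$$
If $H<2$, then $d\le3$, and therefore
$$\Phi_s(t)=t^{\varphi(s)+o(1)}\quad(t\downarrow0),\qquad \varphi(D)=2-H. \tag{1}$$
The function $\varphi$ is strictly increasing. Moreover $0<D\le2$, because $\varphi(0)=0$ and $\varphi(2)\ge1\ge2-H$.

### Two lemmas

**Lemma 1.** *For $t>0$, $X(t)$ has a continuous even density $p_t$, and $p_t\le p_t(0)=Lt^{-H}$ for a constant $L\in(0,\infty)$. The orthogonal projections of $X(1)$ onto nonzero subspaces have densities bounded by a common constant.*

*Proof.* Write $\mathbb Ee^{i\langle\xi,X(t)\rangle}=e^{-t\Psi(\xi)}$. The function $\Psi$ is continuous and nonnegative, and $\Psi(t^{B^\top}\xi)=t\Psi(\xi)$.

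The support of $X(1)$ contains a basis $x_1,\dots,x_d$ of $\mathbb R^d$. If $\Psi(\xi)=0$, then $\langle\xi,x_j\rangle\in2\pi\mathbb Z$ for all $j$, which for small $\xi$ forces $\xi=0$. Hence $\Psi\ge c>0$ on some sphere $|\xi|=\rho$.

Given $|\xi|\ge\rho$, choose by continuity $t\in(0,1]$ with $|t^{B^\top}\xi|=\rho$. Then $t\Psi(\xi)\ge c$ and $|\xi|\le t^{-\|B\|}\rho$. Thus
$$\Psi(\xi)\ge c\,(|\xi|/\rho)^{1/\|B\|}.$$
So the integrals of $e^{-\Psi}$ over subspaces are uniformly bounded. Fourier inversion gives the claim about projections, and shows that $p_1$ is continuous and even with $p_1\le p_1(0)=:L$. Finally, $p_t(x)=t^{-H}p_1(t^{-B}x)$. ∎

**Lemma 2.** *For $0<h\le1$ there is a finite set $F_h$, determined by $(X(t))_{t\le1}$, such that*
$$X[0,1]\subset F_h+h^BU\qquad\text{and}\qquad \mathbb E\,\#F_h\le C/h.$$

*Proof.* Put $\tau_0=0$ and
$$\tau_{n+1}=(\tau_n+h)\wedge\inf\{t>\tau_n: X(t)-X(\tau_n)\notin h^BU\}.$$
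By the strong Markov property and scaling, the gaps $\tau_{n+1}-\tau_n$ are independent copies of $hT$, where $T=1\wedge\inf\{t:|X(t)|>1\}$. Right continuity gives $T>0$.

Let $N=\min\{n:\tau_n\ge1\}$. By Wald's identity, $h\,\mathbb ET\,\mathbb EN=\mathbb E\tau_N\le2$. Take $F_h=\{X(\tau_n):n<N\}\cup\{X(1)\}$. ∎

### Reduction to one intersection

Let
$$K=X[0,1]\cap X[2,3].$$
For any times $0\le u<v$, there are rationals $q\ge0$ and $r>0$ with $u\in[q,q+r]$ and $v\in[q+2r,q+3r]$. Indeed, take $r$ strictly between $(v-u)/3$ and $(v-u)/2$, and then $q\in[0,u]$ close to $u$.

The process $r^{-B}(X(q+r\,\cdot)-X(q))$ has the law of $X$. So $M_2$ is covered by countably many affine images of copies of $K$. **It therefore suffices to prove part 1 and the upper bound in part 2 with $K$ in place of $M_2$.**

Put $Y(t)=X(2+t)-X(2)$. This is a copy of $X$ independent of $(X(t))_{t\le2}$, and $X[2,3]=X(2)+Y[0,1]$. Let $\mathcal G=\sigma(X(t),Y(t):t\le1)$. The increment $X(2)-X(1)$ is independent of $\mathcal G$, so by Lemma 1,
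$$\text{given }\mathcal G,\text{ the variable }X(2)\text{ has a density bounded by }L. \tag{2}$$

## 3. No double points when $H\ge2$

Let $X'$ be an independent copy of $X$. For $i,j\in\{0,1\}$, consider the set of differences
$$A_{ij}=\{x-x':x\in X[i,i+1],\ x'\in X'[j,j+1]\}.$$
Put $f(x)=\mathbb P(x\in A_{00})$ and $m=\mathbb E\operatorname{vol}(A_{00})=\int f$. By Lemma 2,
$$m\le\operatorname{vol}(2U)\,(\mathbb E\,\#F_1)^2<\infty.$$

Each $A_{ij}$ is a translate of a copy of $A_{00}$, so it has mean volume $m$. The union of the four sets is $X[0,2]-X'[0,2]$, which has mean volume $2^Hm$ by scaling. Hence
$$2^Hm\le4m-\mathbb E\operatorname{vol}(A_{00}\cap A_{11}).$$

The processes $(X(1-t)-X(1))_{t\le1}$ and $(X(1+t)-X(1))_{t\le1}$ are independent. Both have the finite-dimensional distributions of $X$, the first by symmetry. The same holds for $X'$. So after subtracting the point $X(1)-X'(1)$, the sets $A_{00}$ and $A_{11}$ become independent copies of $A_{00}$. By Fubini's theorem their intersection has mean volume $\int f^2$. Therefore
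$$\int f^2\le(4-2^H)\,m. \tag{3}$$

If $H\ge2$, then (3) forces $f=0$ almost everywhere, so $m=0$. Now $K\ne\emptyset$ exactly when $X(2)\in X[0,1]-Y[0,1]$. The latter set is determined by $\mathcal G$ and is a copy of $A_{00}$. By (2),
$$\mathbb P(K\ne\emptyset)\le Lm=0.$$
This proves part 1. ∎

## 4. The upper bound

From now on $H<2$. If $D=2$, then $d=2$ and there is nothing to prove. Otherwise fix $s\in(D,2)$.

Let $F_h$ and $F_h'$ be the sets that Lemma 2 gives for $X$ and $Y$. They are independent and determined by $\mathcal G$. Call a pair $(x,y)\in F_h\times F'_h$ *good* if $x+h^BU$ meets $X(2)+y+h^BU$, that is, if
$$X(2)\in x-y+2h^BU.$$
The ellipsoids $x+h^BU$ that come from good pairs cover $K$. By (2), each pair is good with conditional probability at most $Ch^H$. So the number $G_h$ of good pairs satisfies
$$\mathbb EG_h\le Ch^{H-2}.$$

The ellipsoid $h^BU$ has diameter $2\sigma_1(h)$. It can also be covered by $\lceil\sigma_1(h)/\sigma_2(h)\rceil$ cubes of side $2\sigma_2(h)$. Using the first fact for $s\le1$ and the second for $s>1$, we get $\mathcal H^s_\infty(h^BU)\le C\Phi_s(h)$. Hence
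$$\mathcal H^s_\infty(K)\le C\,\Phi_s(h)\,G_h .$$

By (1), the right side has mean at most $h^{\varphi(s)-\varphi(D)+o(1)}$, which tends to $0$ as $h\downarrow0$. Fatou's lemma along $h=1/n$ gives $\mathcal H^s_\infty(K)=0$ almost surely. Letting $s\downarrow D$ along a sequence, we obtain $\dim K\le D$ almost surely. ∎

## 5. The lower bound

Fix $s\in(0,D)$ and put $w(x)=1+|x|^{-s}$.

### Step 1. A negative moment

We show that there is $\beta<2-H$ such that
$$\mathbb E\,w(X(t)+y)\le Ct^{-\beta}\qquad(0<t\le1,\ y\in\mathbb R^d). \tag{4}$$

Choose $r\in(s,D)$. Write $t^B=R_1\operatorname{diag}(\sigma_j(t))R_2$ with $R_1,R_2$ orthogonal. The inequality $|t^BX(1)+y|\le\delta$ confines the $j$-th coordinate of $R_2X(1)$ to an interval of length $2\delta/\sigma_j(t)$. Lemma 1, applied to the first coordinate and to the first two coordinates, gives
$$\mathbb P(|X(t)+y|\le\delta)\le C\min\Big\{1,\ \frac{\delta}{\sigma_1(t)},\ \frac{\delta^2}{\sigma_1(t)\sigma_2(t)}\Big\}\le\frac{C\delta^r}{\Phi_r(t)} .$$
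The last inequality holds because $\delta^r/\Phi_r(t)$ is a weighted geometric mean of two adjacent terms in the minimum. Since $r>s$,
$$\mathbb E\,w(X(t)+y)\le2+\int_0^1s\,\delta^{-s-1}\,\mathbb P(|X(t)+y|\le\delta)\,d\delta\le2+\frac{C}{\Phi_r(t)} .$$
By (1), any $\beta$ with $\varphi(r)<\beta<2-H$ satisfies (4).

### Step 2. Mass and energy

Let $g_n$ be the uniform probability density on the ball $n^{-1}U$. Define a random measure on $[0,1]^2$ by
$$d\mu_n(u,v)=g_n\big(X(2+v)-X(u)\big)\,du\,dv .$$
Let $S_n$ be its total mass, and let
$$W_n=\iint w\big(X(u')-X(u)\big)\,d\mu_n(u,v)\,d\mu_n(u',v').$$
Since $w\ge1$, we have $W_n\ge S_n^2$. By Lemma 1 and bounded convergence,
$$\lim_{n\to\infty}\mathbb ES_n=\int_0^1\!\!\int_0^1p_{2+v-u}(0)\,du\,dv>0. \tag{5}$$
We claim that
$$\sup_n\mathbb EW_n<\infty. \tag{6}$$

Fix $u,v,u',v'\in[0,1]$ with $t=|u-u'|>0$ and $t'=|v-v'|>0$. Put
$$\Delta=X(u')-X(u),\qquad \Delta'=Y(v')-Y(v),\qquad Z=X(2+v)-X(u).$$
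Then $X(2+v')-X(u')=Z+\Delta'-\Delta$. The variables $\Delta$ and $\Delta'$ are independent and $\mathcal G$-measurable, with densities $p_t$ and $p_{t'}$. By (2), the conditional density of $Z$ given $\mathcal G$ is at most $L$. Since $g_n$ is even, the expected integrand of $W_n$ satisfies
$$\begin{aligned}
\mathbb E\big[w(\Delta)\,g_n(Z)\,g_n(Z+\Delta'-\Delta)\big]
&\le L\,\mathbb E\big[w(\Delta)\,(g_n*g_n)(\Delta'-\Delta)\big]\\
&=L\int(g_n*g_n)(y)\int w(x)\,p_t(x)\,p_{t'}(x+y)\,dx\,dy .
\end{aligned}$$

In the inner integral, bound one density by its maximum and apply (4) to the other. There are two ways to do this, and the smaller bound is at most their geometric mean:
$$\int w(x)\,p_t(x)\,p_{t'}(x+y)\,dx\le C\min\{t^{-\beta}(t')^{-H},\ t^{-H}(t')^{-\beta}\}\le C\,(tt')^{-(H+\beta)/2}. \tag{7}$$
Now $g_n*g_n$ is a probability density and $(H+\beta)/2<1$. Therefore
$$\mathbb EW_n\le C\Big(\int_0^1\!\!\int_0^1|u-u'|^{-(H+\beta)/2}\,du\,du'\Big)^2<\infty ,$$
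which proves (6).

### Step 3. From energy to dimension

Put $Q_n=S_n^2/W_n\in[0,1]$, with $Q_n=0$ if $S_n=0$, and let $Q=\limsup_nQ_n$. By the Cauchy–Schwarz inequality,
$$(\mathbb ES_n)^2\le\mathbb EQ_n\,\mathbb EW_n.$$
So (5), (6) and the reverse Fatou lemma give $\mathbb EQ\ge\limsup_n\mathbb EQ_n>0$.

We claim that $\mathcal H^s_\infty(K)\ge Q$. Cover $K$ by countably many nonempty bounded open sets $O_i$, with diameters $\delta_i$ and union $O$. The compact sets $X[0,1]\setminus O$ and $X[2,3]$ are disjoint. Hence, for all large $n$, the measure $\mu_n$ is carried by $\{(u,v):X(u)\in O\}$.

Partition this set into the pieces $E_i$ on which $i$ is the first index with $X(u)\in O_i$. On $E_i\times E_i$ we have $w(X(u')-X(u))\ge\delta_i^{-s}$. By Cauchy–Schwarz again,
$$S_n^2=\Big(\sum_i\mu_n(E_i)\Big)^2\le\Big(\sum_i\delta_i^s\Big)\Big(\sum_i\delta_i^{-s}\mu_n(E_i)^2\Big)\le W_n\sum_i\delta_i^s .$$
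Thus $Q\le\sum_i\delta_i^s$, and the claim follows.

Since $K\setminus M_2$ is countable and $s>0$, we get $\dim M_2\ge s$ on the event $\{Q>0\}$. This event has positive probability and depends only on $(X(t))_{t\le3}$.

The processes $(X(3k+t)-X(3k))_{t\le3}$, $k=0,1,2,\dots$, are independent and identically distributed. So almost surely the corresponding event occurs for one of them. The double points of that process, translated by $X(3k)$, belong to $M_2$. Hence $\dim M_2\ge s$ almost surely. Letting $s\uparrow D$ along a sequence completes the proof of the Theorem. ∎

## 6. A remark on the critical case

This section is not used in the proof.

The last theorem of [LX1] (Theorem 7 in the arXiv version) states that if $d=3$ and $B$ is a single Jordan block, then double points exist if and only if $\alpha_1\ge3/2$. The assertion at $\alpha_1=3/2$ is repeated in [LX2]. At that value $H=2$, so part 1 of our Theorem shows that there are no double points. The inequality should be strict.

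The existence criterion of [LX1, Theorem 3] confirms this. It says that double points exist if and only if $\int(1+\Psi)^{-2}<\infty$. By Fubini's theorem and Lemma 1,
$$\int_{\mathbb R^d}\frac{d\xi}{(1+\Psi(\xi))^2}=\int_0^\infty te^{-t}\int_{\mathbb R^d}e^{-t\Psi(\xi)}\,d\xi\,dt=(2\pi)^dL\int_0^\infty t^{1-H}e^{-t}\,dt .$$
This is finite exactly when $H<2$, whatever the Jordan form of $B$.

The discrepancy comes from the two-sided estimate of $\Psi$ with logarithmic factors that [LX1] uses in this case. That estimate would make the integral finite at $H=2$, so it cannot hold. The dimension formula of [LX1] is unaffected.
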